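# A short proof that powers of Dehn twists generate right-angled Artin subgroups of Out(F)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seo proved that powers of the Dehn twists along a compatible collection of $k$ primitive tori generate a right-angled Artin subgroup of $\operatorname{Out}(F)$. His proof needs exponents at least $2(2k+7)(M+I)^2+4$, where $M$ and $I$ bound the intersection and crossing numbers of the collection. We give a short proof from elementary facts about trees. It lowers the threshold to $M+2I+4$, which is independent of $k$ and of optimal order. It also applies to malnormal cyclic splittings of arbitrary groups.

## 1. Introduction

### The statement

Let $W$ be a connected sum of at least two copies of $S^1\times S^2$, and let $F=\pi_1W$. Give the universal cover $\widetilde W$ a lifted Riemannian metric. We recall the definitions of [Seo25].

Each lift of a smoothly embedded torus $t\subset W$ cuts $\widetilde W$ into two *halfspaces*. The torus is *essential* if, in the end compactification of $\widetilde W$, the closure of a lift is a sphere that contains exactly two ends and has further ends on both sides. The stabilizer of a lift is then an infinite abelian subgroup of $F$, so it is infinite cyclic. Its generator, up to conjugacy and inversion, is the *core* of $t$. An essential torus is *primitive* if its core belongs to a free basis of $F$.

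The *dual tree* of $t$ has an edge for each lift and a vertex for each complementary region of the lifts. Two primitive tori are in the same *class* if their dual trees are equivariantly isomorphic. A class $T$ determines a Dehn twist $\delta_T\in\operatorname{Out}(F)$ up to inversion (see §2). Either choice is allowed below.

For a homotopy class $\gamma$ of curves, $i(\gamma,T)$ is the least number of transverse intersection points of a simple curve in $\gamma$ with a torus homotopic to a given member of $T$. Two lifts *cross* if each of the four intersections of their halfspaces contains points arbitrarily far from both lifts. The *crossing number* $N(T,T')$ is the number of $F$-orbits of crossing pairs of lifts of representatives of $T$ and $T'$.

Let $T_1,\dots,T_k$ be classes of primitive tori with pairwise distinct cores $\gamma_1,\dots,\gamma_k$. Their *coincidence graph* $\Gamma$ joins two distinct classes when they have disjoint representatives. The collection is *compatible* if $i(\gamma_a,T_b)>0$ whenever $T_a$ and $T_b$ are distinct and non-adjacent. Put
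$$M=\max_{a,b} i(\gamma_a,T_b),\qquad I=\max_{a\ne b}N(T_a,T_b),$$
with $I=0$ if $k=1$. Let $A(\Gamma)$ be the right-angled Artin group on $\Gamma$, in which adjacent vertices commute.

**Theorem A.** *Let $T_1,\dots,T_k$ be a compatible collection. If $|n_a|\ge M+2I+4$ for all $a$, then the homomorphism*
$$A(\Gamma)\to\operatorname{Out}(F),\qquad T_a\mapsto\delta_{T_a}^{\,n_a},$$
*is injective.*

The main theorem of [Seo25] is the same statement under the assumption $|n_a|\ge 2(2k+7)(M+I)^2+4$. Since $M+2I\le 2(M+I)^2$, Theorem A contains it in every case.

### Previous results

For Dehn twists on surfaces, the theorem is due to Koberda [Kob12]. Seo [Seo21] gave a threshold quadratic in the intersection numbers, and Runnels [Run21] gave a linear one using subsurface projections.

In $\operatorname{Out}(F)$, free groups generated by powers of two twists were obtained by Clay and Pettet [CP10], Gültepe [Gül17] and Bering [Ber19]. Bering's exponent depends only on the rank, so for $k=2$ it is not comparable with ours.

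For general $k$, the only earlier proof we know is in [Seo25]. It models $\widetilde W$ as the complement of a Cantor set in $S^3$ and extends lifted twists to that Cantor set. It then plays ping-pong with a nested family of sets, losing a fixed amount at each commuting twist. The centre of $A(\Gamma)$ is handled by the Guirardel–Levitt refinement theorem and Levitt's presentation of the group of twists.

### What is new and what is borrowed

We keep the outline of Koberda's ping-pong, which factors a word into blocks of commuting generators. From [Seo25] we take a variant of the fellow-traveller sets, the normalization of twists so that they fix a given core, and the use of crossings to bound errors. Our notion of crossing edges is modelled on those of Scott [Sco98] and Guirardel [Gui05].

The simplification comes from three points.

1. We regard the two sides of an edge as subsets of the group. Automorphisms act on these directly, so no map has to be extended to a boundary.
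2. For a block of commuting twists, the relevant sides are nested, and the whole block acts on a maximal one as a power of the core does (Lemma 1). So errors do not accumulate, and one ping-pong set per generator suffices. The same lemma shows that multitwists are nontrivial, which replaces the theorems of Guirardel–Levitt and Levitt.
3. The remaining counting reduces to two short estimates on one axis (Lemma 3).

Sections 2 and 3 prove a theorem about trees, Theorem B. Section 4 checks its hypotheses for tori. No result of [Seo25] is used.

## 2. Twists and sides

Let $G$ be a group. Write $\operatorname{ad}(u)$ for conjugation by $u$, and $u\cdot H=uHu^{-1}$ for $H\subset G$. We use the standard dichotomy between elliptic and hyperbolic automorphisms of a tree [Ser80].

A *cyclic splitting* of $G$ is a simplicial tree $X$ with directed edges and a direction-preserving action of $G$. We require that the action is transitive on edges, has infinite cyclic edge stabilizers, and has at least one hyperbolic element. Choose generators $c_e$ of the edge stabilizers with $c_{ge}=gc_eg^{-1}$. We call them the *cores* of $X$.

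**Twists.** For vertices $v,w$, let $z(v,w)=c_{e_1}^{\pm1}\cdots c_{e_m}^{\pm1}$, where $e_1,\dots,e_m$ is an edge path from $v$ to $w$. The sign is $+$ when the edge is traversed in its direction. Backtracks cancel, so
$$z(u,v)z(v,w)=z(u,w),\qquad z(gv,gw)=g\,z(v,w)\,g^{-1}.$$
The *Dehn twist* of $X$ is the outer class of the automorphism
$$\varphi_v(g)=z(v,gv)\,g. \tag{1}$$
This is the usual twist [CL95]. For an amalgam, it fixes one factor and conjugates the other by a generator of the edge group. For an HNN extension, it fixes the vertex group and multiplies the stable letter by such a generator.

The automorphism $\varphi_v$ is the identity on the stabilizer of $v$. The two identities for $z$ give $\varphi_v=\operatorname{ad}(z(v,w))\circ\varphi_w$. If an edge $e$ runs from $v$ to $w$, then $\varphi_w$ fixes $c_e$, and therefore
$$\varphi_v^n=\operatorname{ad}(c_e^n)\circ\varphi_w^n\qquad(n\in\mathbb Z). \tag{2}$$

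The map $D_v(w)=z(v,w)w$ agrees with the group element $z(v,w)$ on the star of each vertex $w$. So it is a covering map of the tree $X$, hence an automorphism. It preserves directions, fixes every edge at $v$, and satisfies $D_v(gx)=\varphi_v(g)D_v(x)$.

**Sides.** Suppose that no nontrivial element of $G$ fixes two edges of $X$. For $g\ne1$, define a vertex or end $p(g)$ of $X$ as follows.

- If $g$ is hyperbolic, $p(g)$ is its attracting end.
- If $g$ fixes just one vertex, $p(g)$ is that vertex.
- If $g$ fixes an edge, $p(g)$ is the initial vertex of that edge.

An edge $e$ divides the vertices and ends of $X$ into two parts. Their preimages under $p$ form a partition
$$G\setminus\{1\}=e^-\sqcup e^+,$$
where $e^-$ corresponds to the part containing the initial vertex of $e$. We call $e^\pm$ the *sides* of $e$.

We have $p(ugu^{-1})=u\,p(g)$ and $p(\varphi_v(g))=D_v\,p(g)$. Hence $u\cdot e^\pm=(ue)^\pm$, and
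$$\varphi_v\text{ preserves both sides of every edge at }v\text{ and fixes every }g\text{ with }p(g)=v. \tag{3}$$

Edges $e$ and $f$ of two such splittings $X$ and $Y$ *cross* if all four sets $e^\pm\cap f^\pm$ are nonempty. Edges of the same tree never cross. Let $\nu(X,Y)$ be the number of $G$-orbits of crossing pairs.

For vertices $a,b$ of a graph, write $a\pitchfork b$ if they are distinct and non-adjacent.

**Theorem B.** *Let $\Gamma$ be a finite simplicial graph, and let $M,I\ge0$ be integers. For each vertex $a$, let $X_a$ be a cyclic splitting of $G$, with a core $c_a$, twist $\delta_a$ and translation length function $\ell_a$. Assume:*

- **(H1)** *No nontrivial element of $G$ fixes two edges of $\bigsqcup_a X_a$.*
- **(H2)** *If $a$ and $b$ are adjacent, then $\delta_a$ and $\delta_b$ commute, $\ell_b(c_a)=0$, and $\nu(X_a,X_b)=0$.*
- **(H3)** *If $a\pitchfork b$, then $1\le\ell_b(c_a)\le M$ and $\nu(X_a,X_b)\le I$.*

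*If $|n_a|\ge M+2I+4$ for all $a$, then $\Phi\colon A(\Gamma)\to\operatorname{Out}(G)$, $a\mapsto\delta_a^{n_a}$, is injective.*

## 3. Proof of Theorem B

Write $p_a$ for the map $p$ of the tree $X_a$. In §§3.1–3.2 we fix a vertex $b$ of $\Gamma$ and an edge $e$ of $X_b$, running from $v$ to $w$. We put $c=c_e$.

### 3.1. The action of a multitwist

Let $s$ be equal or adjacent to $b$. By (H1) and (H2), the fixed set of $c$ in $X_s$ is the edge $e$ if $s=b$, and a single vertex $v_s$ otherwise.

Let $f$ be an edge of $X_s$ with exactly one endpoint in this fixed set. We call the side of $f$ facing away from the fixed set a *branch* of $X_s$.

The branches of one tree are pairwise disjoint, and no branch contains $c$ or $c^{-1}$. For $m\neq0$, the element $c^m$ fixes $e$, so it moves $f$ by (H1). Thus every branch $H$ satisfies
$$(c^m\cdot H)\cap H=\varnothing\qquad(m\ne0). \tag{4}$$
Each side of $e$ contains a nonempty branch of $X_b$, because $e$ lies on the axis of some hyperbolic element.

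**Lemma 1.** *Let $S$ be a clique of $\Gamma$ containing $b$, let $\Delta=\prod_{s\in S}\delta_s^{m_s}$, and put $n=m_b$. Let $B^-\subset e^-$ and $B^+\subset e^+$ be nonempty branches of $X_b$. Then there are branches $H^\pm$ with $B^\pm\subset H^\pm\subset e^\pm$, and a representative $\phi\in\operatorname{Aut}(G)$ of $\Delta$, such that*
$$\phi(c)=c,\qquad \phi(H^-)=H^-,\qquad \phi(H^+)=c^n\cdot H^+ .$$

*Proof.* Consider $e^+$ together with all branches of the trees $X_s$, $s\in S$. These are sides of pairwise non-crossing edges, and none contains $c$. So any two of them are nested or disjoint.

At most $|S|$ of these branches contain $B^\pm$. Let $H^\pm$ be the largest. Then $H^\pm$ contains every branch of the family that it meets.

The set $e^+$ is nonempty and $c$-invariant, so by (4) it lies in no branch. Hence $H^\pm$ is contained in $e^+$ or disjoint from it. Since $H^\pm\supset B^\pm$, this gives $H^\pm\subset e^\pm$.

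For $s\in S\setminus\{b\}$, the set $H^\pm$ is a union of branches of $X_s$ and of elements $g$ with $p_s(g)=v_s$. By (3), the representative $\varphi_{v_s}$ of $\delta_s$ preserves $H^\pm$. In the same way, the representative $\varphi_v$ of $\delta_b$ preserves $H^-\subset e^-$, and $\varphi_w$ preserves $H^+\subset e^+$. All these automorphisms fix $c$. By (2), the automorphism
$$\phi=\varphi_v^{\,n}\circ\prod_{s\in S\setminus\{b\}}\varphi_{v_s}^{m_s},$$
with the product in any order, has the required properties. ∎

**Corollary 2.** *The multitwist $\Delta$ fixes the conjugacy class of $c_b$. If $n\ne0$, then $\Delta\ne1$.*

*Proof.* The first claim holds because $\phi(c)=c$. Suppose $\phi=\operatorname{ad}(u)$. Then $u$ commutes with $c$, so it preserves the unique edge $e$ fixed by $c$. Thus $u=c^m$ for some $m$. Now (4) applied to $H^-$ gives $m=0$, and applied to $H^+$ gives $m=n$. ∎

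### 3.2. Two estimates

Let $d\pitchfork b$. Then $c$ is hyperbolic on $X_d$, with axis $L$ and translation length $\tau\ge1$. Identify the vertices of $L$ with $\mathbb Z$ so that $c$ acts by adding $\tau$.

For $g\ne1$, let $\pi(g)\in\mathbb Z\cup\{\pm\infty\}$ be the nearest-point projection of $p_d(g)$ to $L$ together with its two ends. Then
$$\pi(cgc^{-1})=\pi(g)+\tau,\qquad \pi(c^{\pm1})=\pm\infty .$$
The sides of the edge $[j,j+1]$ of $L$ are $\{\pi\le j\}$ and $\{\pi\ge j+1\}$.

If $g$ is elliptic on $X_d$, then $\pi(g)=\pi(g^{-1})$ is finite. If $g$ is hyperbolic, the edges that its axis shares with $L$ are exactly those between $\pi(g^{-1})$ and $\pi(g)$.

**Lemma 3.**

(i) *If $a\pitchfork b$ and $h$ is conjugate to $c_a^{\pm1}$, then $\pi(h)$ and $\pi(h^{-1})$ are finite, and $|\pi(h)-\pi(h^{-1})|\le M\tau+1$.*

(ii) *If $g$ and $h$ lie in a common branch and $\pi(h)$ is finite, then $|\pi(g)-\pi(h)|\le I\tau$.*

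*Proof.* (i) We may assume that $h$ is hyperbolic on $X_d$, with translation length $\mu\le M$. Suppose its axis shares a segment of $\mu\tau+2$ edges with $L$. Then, for one choice of sign, $c^\mu$ and $h^{\pm\tau}$ agree on the first two edges of this segment. So they are equal by (H1). This is impossible, since on $X_b$ the element $c$ is elliptic and $h$ is hyperbolic.

(ii) Let the branch $H$ be a side of the edge $f$ of $X_s$, and let $o$ be the endpoint of $f$ fixed by $c$. If the inequality fails, there are $I+1$ edges $y,cy,\dots,c^Iy$ of $L$ between $\pi(g)$ and $\pi(h)$. Each separates $g$ from $h$, which both lie in $H$. Each also separates $c$ from $c^{-1}$, which both lie outside $H$. So each crosses $f$, and in particular $s\pitchfork d$.

By (H3), two of the pairs $(f,c^iy)$ lie in one $G$-orbit. So $uf=f$ and $uc^iy=c^jy$ for some $u\in G$ and $i\ne j$. The element $c^{-j}uc^i$ fixes both $y$ and $o$. But every nontrivial element fixing $y$ is hyperbolic on $X_s$, by (H3). Hence $u=c^{j-i}$. This nontrivial element fixes both $e$ and $f$, contrary to (H1). ∎

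### 3.3. Ping-pong

Let $P_a$ be the set of $g\in G\setminus\{1\}$ with the following property: for every $b\pitchfork a$, the element $g$ is hyperbolic on $X_b$, and its axis shares at least three edges with the axis of some conjugate of $c_a$. The set $P_a$ contains $c_a$ and is closed under conjugation and inversion.

**Proposition 4.** *Let $a\pitchfork b$, let $S$ be a clique containing $b$, and let $\Delta=\prod_{s\in S}\delta_s^{m_s}$ with $|m_b|\ge M+2I+4$. Then $\Delta$ sends each conjugacy class in $P_a$ to a class that lies in $P_b$ and is hyperbolic on $X_b$.*

*Proof.* Let $g\in P_a$ and put $n=m_b$. In $X_b$, the axis of $g$ shares three consecutive edges with the axis of a conjugate $h$ of $c_a$. Let $e$ be the middle edge, and use the notation of §§3.1–3.2 for this $e$. After inverting $g$ or $h$ if necessary, both translate in the direction of $e$.

The two outer edges define branches $B^\pm\subset e^\pm$ of $X_b$ with $g,h\in B^+$ and $g^{-1},h^{-1}\in B^-$. Take $H^\pm$ and $\phi$ from Lemma 1, and put $g'=\phi(g)$. Then
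$$c^{-n}g'c^{n},\ h\in H^+,\qquad g'^{-1},\ h^{-1}\in H^- .$$
In particular $g'\in e^+$ and $g'^{-1}\in e^-$, so $g'$ is hyperbolic on $X_b$.

Now let $d\pitchfork b$. Lemma 3 gives
$$|\pi(g')-n\tau-\pi(h)|\le I\tau,\qquad |\pi(h)-\pi(h^{-1})|\le M\tau+1,\qquad |\pi(h^{-1})-\pi(g'^{-1})|\le I\tau .$$
Therefore
$$|\pi(g')-\pi(g'^{-1})|\ \ge\ (|n|-M-2I)\tau-1\ \ge\ 3 .$$
So $g'$ is hyperbolic on $X_d$, and its axis shares at least three edges with the axis of $c$. Hence $g'\in P_b$. ∎

*Proof of Theorem B.* Let $1\ne x\in A(\Gamma)$. Write $x=x_r\cdots x_1$, where each $x_j$ is a product of nonzero powers of the distinct vertices of a clique $S_j$. We allow empty cliques but require $S_r\ne\varnothing$. Choose such an expression with $\sum_j j\,|S_j|$ minimal.

For each $b\in S_{j+1}$ there is $a\in S_j$ with $a\pitchfork b$. Otherwise we could move the power of $b$ from $x_{j+1}$ into $x_j$ and lower the sum. Starting from any $b_r\in S_r$, we can therefore choose $b_j\in S_j$ with $b_j\pitchfork b_{j+1}$ for all $j<r$.

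If $r=1$, then $\Phi(x)\ne1$ by Corollary 2.

Suppose $r\ge2$. By Corollary 2, $\Phi(x_1)$ fixes the class of $c_{b_1}\in P_{b_1}$. Apply Proposition 4 to $\Phi(x_2),\dots,\Phi(x_r)$ in turn. It shows that $\Phi(x)$ sends the class of $c_{b_1}$ to a class that lies in $P_{b_r}$ and is hyperbolic on $X_{b_r}$.

If $\Phi(x)=1$, then $c_{b_1}$ itself has these two properties. The second forces $b_1\pitchfork b_r$. The first then makes $c_{b_1}$ hyperbolic on $X_{b_1}$, where it fixes an edge. This is a contradiction. ∎

## 4. From tori to trees

Let $t$ be a primitive torus with dual tree $X$, and direct the edges of $X$ by either transverse orientation of $t$. Write $\tilde t_e$ for the lift at an edge $e$. Write $U_e^-$ and $U_e^+$ for its halfspaces containing the initial and the terminal region of $e$. We need two observations.

**(a)** *Each halfspace $U_e^\pm$ contains points arbitrarily far from $\tilde t_e$.*

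A bounded neighbourhood of $\tilde t_e$ accumulates only at the two ends of $\widetilde W$ at which $\tilde t_e$ does. Each halfspace accumulates at a further end, because $t$ is essential.

It follows that $X$ is a cyclic splitting. Indeed, a finitely generated group acting on a tree without inversions and without hyperbolic elements fixes a vertex [Ser80, I.6.5]. In that case one region would contain an $F$-orbit. Every point of $\widetilde W$ would lie within bounded distance of that region, contrary to (a).

The edge stabilizers are maximal cyclic subgroups of $F$. Such a subgroup is its own normalizer, and two of them that meet nontrivially coincide. So no nontrivial element fixes two edges of $X$, and the sides $e^\pm$ are defined.

**(b)** *Let $g\in e^\pm$ with $ge\neq e$, and let $x\in\widetilde W$. Then $\operatorname{dist}(g^mx,\tilde t_e)\to\infty$ as $m\to+\infty$, and $g^mx\in U_e^\pm$ for all large $m$.*

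The lifts $g^{-m}\tilde t_e$ are distinct, because the stabilizer of $e$ is maximal cyclic. The lifts of $t$ form a locally finite family, so the distance tends to infinity. Hence $g^mx$ eventually stays in one halfspace, which does not depend on $x$. To identify it, take $x$ in a region fixed by $g$ or lying on the axis of $g$.

**Lemma 5.** *Let $T$ be the class of $t$. If the homotopy class $\gamma$ is represented by $g\neq1$, then $i(\gamma,T)$ equals the translation length $\ell$ of $g$ on $X$.*

*Proof.* Take $x$ in a region that $g$ moves by distance $\ell$ in $X$. Join $x$ to $gx$ by a path meeting the lifts of $t$ in exactly $\ell$ points. Its projection is a loop in $\gamma$, which we make simple by general position. So $i(\gamma,T)\le\ell$.

Conversely, suppose $\ell>0$. Let $t^*$ be a torus homotopic to $t$, and let $\alpha\in\gamma$ be a simple curve transverse to $t^*$. Lifting the homotopy gives an equivariant bijection $\tilde t_e\mapsto\tilde t^*_e$ between the lifts. Here $\tilde t_e^*$ is properly homotopic to $\tilde t_e$ inside a bounded neighbourhood of $\tilde t_e$.

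Let $\tilde\alpha$ be a $g$-invariant lift of $\alpha$, and let $e$ be an edge on the axis of $g$. By (b), some long subarc of $\tilde\alpha$ has its endpoints outside that neighbourhood and in opposite halfspaces of $\tilde t_e$. It has odd intersection number with $\tilde t_e$, hence with $\tilde t^*_e$. The axis has $\ell$ orbits of edges under $\langle g\rangle$, so $|\alpha\cap t^*|\ge\ell$. ∎

**Lemma 6.** *Let $t$ and $t'$ be primitive tori with distinct cores. No nontrivial element fixes both an edge $e$ of the dual tree of $t$ and an edge $f$ of the dual tree of $t'$. If $e$ and $f$ cross, then the lifts $\tilde t_e$ and $\tilde t'_f$ cross.*

*Proof.* The two stabilizers are non-conjugate maximal cyclic subgroups, so they meet trivially.

Suppose $e$ and $f$ cross. Fix signs $\varepsilon,\eta$ and a number $R>0$, and choose $g\in e^\varepsilon\cap f^\eta$. By symmetry we may assume $gf\ne f$. By (a), choose $x\in U_e^\varepsilon$ at distance more than $R$ from $\tilde t_e$.

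For large $m$, the point $g^mx$ lies in $U_f^\eta$ at distance more than $R$ from $\tilde t'_f$, by (b). It also lies in $U_e^\varepsilon$ at distance more than $R$ from $\tilde t_e$. This follows from (b) if $ge\ne e$, and from the choice of $x$ if $ge=e$. So $U_e^\varepsilon\cap U_f^\eta$ contains points arbitrarily far from both lifts. ∎

*Proof of Theorem A.* Let $X_a$ be the dual tree of $T_a$, with cores chosen so that its twist is $\delta_{T_a}$. We check the hypotheses of Theorem B.

Condition (H1) was shown above for two edges of one tree, and in Lemma 6 for edges of different trees.

Lemmas 5 and 6 give $\ell_b(c_a)=i(\gamma_a,T_b)$ and $\nu(X_a,X_b)\le N(T_a,T_b)$. So (H3) follows from compatibility.

For (H2), let $t\in T_a$ and $t'\in T_b$ be disjoint. A core curve on $t$ misses $t'$, so $\ell_b(c_a)=0$. For two disjoint lifts, one of the four intersections of halfspaces is empty, so $\nu(X_a,X_b)=0$ by Lemma 6.

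Finally, the twist along a torus is induced by a homeomorphism supported in a collar of it [Gül17, Lemma 2.6]. This is the map $(r,\theta,\psi)\mapsto(r,\theta,\psi+r)$ of $[0,1]\times(\mathbb R/\mathbb Z)^2$, where $\psi$ runs along the core. It inserts a copy of the core into a loop at each crossing with the torus, which is formula (1). Disjoint tori have disjoint collars, so their twists commute.

Theorem B now gives the result. ∎

**Remarks.**

1. We used primitivity only to know that the cores are not proper powers. So Theorem A holds for all essential tori with such cores.

2. The threshold must grow linearly, as the standard surface example shows (compare [Run21]). Let $\Sigma$ be a one-holed torus and let $W$ be the double of $\Sigma\times[0,1]$. For a nonseparating simple curve $\alpha\subset\Sigma$, the double of $\alpha\times[0,1]$ is a primitive torus with the same dual tree and twist as $\alpha$.

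   Take curves $\alpha,\beta$ meeting once, and put $\beta'=\delta_\alpha^n(\beta)$ with $n\ge1$. The three tori form a compatible collection with edgeless coincidence graph and $M=n$. Also $I\le n$, since crossing lifts intersect. The relation $\delta_{\beta'}^n=\delta_\alpha^n\delta_\beta^n\delta_\alpha^{-n}$ shows that injectivity fails at exponent $n$, while Theorem A gives it from exponent $3n+4$ on.

## References

- [Ber19] E. A. Bering IV, *Uniform independence for Dehn twist automorphisms of a free group*, Proc. London Math. Soc. 118 (2019); arXiv:1709.07468.
- [CL95] M. M. Cohen and M. Lustig, *Very small group actions on $\mathbb R$-trees and Dehn twist automorphisms*, Topology 34 (1995), 575–617.
- [CP10] M. Clay and A. Pettet, *Twisting out fully irreducible automorphisms*, Geom. Funct. Anal. 20 (2010), 657–689.
- [Gui05] V. Guirardel, *Cœur et nombre d'intersection pour les actions de groupes sur les arbres*, Ann. Sci. École Norm. Sup. 38 (2005), 847–888.
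- [Gül17] F. Gültepe, *Fully irreducible automorphisms of the free group via Dehn twisting in $\sharp_k(S^2\times S^1)$*, Algebr. Geom. Topol. 17 (2017); arXiv:1411.7668.
- [Kob12] T. Koberda, *Right-angled Artin groups and a generalized isomorphism problem for finitely generated subgroups of mapping class groups*, Geom. Funct. Anal. 22 (2012), 1541–1590.
- [Run21] I. Runnels, *Effective generation of right-angled Artin groups in mapping class groups*, Geom. Dedicata 214 (2021); arXiv:2004.13585.
- [Sco98] P. Scott, *The symmetry of intersection numbers in group theory*, Geom. Topol. 2 (1998), 11–29.
- [Seo21] D. Seo, *Powers of Dehn twists generating right-angled Artin groups*, Algebr. Geom. Topol. 21 (2021), 1511–1533.
- [Seo25] D. Seo, *Dynamics of Dehn twists in the outer automorphism group of a free group*, arXiv:2511.15063.
- [Ser80] J.-P. Serre, *Trees*, Springer, 1980.
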